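\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ABV}{\mathrm{ABV}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tran}{Tran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\arraystretch}{1.3}

\numberwithin{equation}{section}
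\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{property}[equation]{Property}

\begin{document}

\title{Vogan's conjecture on Arthur packets for $\rG_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Vogan's conjecture for the exceptional group $\rG_2$ over a $p$-adic field: the Arthur packets constructed by Takanashi through endoscopy coincide with the microlocal packets of Adams--Barbasch--Vogan. The two internal parametrizations also coincide. There is no restriction on the residual characteristic or on the ramification of the parameter. The comparison is subject to the same instance of the twisted weighted fundamental lemma as the construction of the Arthur packets.

Along the way, we determine unconditionally the microlocal packet of every $L$-parameter of $\rG_2$. We also characterize the non-tempered Arthur packets in terms of the closure order and Aubert duality.
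\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$ with Weil group $W_F$. Let $G$ be the group of $F$-points of a split connected reductive group, with dual group $G^\vee$. Arthur's conjectures \cite{Art} call for an assignment
\[
\left\{\begin{matrix}\text{Arthur parameters}\\ \psi\colon W_F\times\SL_2(\C)\times\SL_2(\C)\to G^\vee\end{matrix}\right\}
\longrightarrow
\left\{\begin{matrix}\text{finite sets }\Pi_\psi\subset\Irr(G),\text{ labelled}\\ \text{by representations of }S_\psi\end{matrix}\right\}
\]
which is compatible with endoscopic transfer. Here $S_\psi$ is the component group of the centralizer of $\psi$.

Vogan \cite{Vog}, following \cite{ABV}, attached to every $L$-parameter $\varphi$ another labelled set $\Pi^{\ABV}_\varphi$. It is defined by the microlocal geometry of a variety of $L$-parameters. \emph{Vogan's conjecture}, made precise in \cite{CFMMX}, asserts that $\Pi_\psi=\Pi^{\ABV}_{\varphi_\psi}$ as labelled sets, where $\varphi_\psi$ is the $L$-parameter attached to $\psi$. Previous work on this comparison includes:
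\begin{itemize}
\item for real classical groups: \cite{AAM};
\item for $\GL_n(F)$: \cite{CR};
\item for $p$-adic classical groups: \cite{CFMMX} and \cite{CHL+}.
\end{itemize}

For $\rG_2$, several families of Arthur packets were obtained from theta correspondences \cite{HMS,GGJ,GG}. Takanashi \cite{Tak} recently constructed packets for all Arthur parameters and proved their character identities. He raised the question of comparing them with ABV-packets. In this article we answer that question.

We work with the explicit shape of the local Langlands correspondence for $\rG_2$ \cite{GS1,GS2,AX}. We show that an ABV-packet can be larger than an $L$-packet only at the infinitesimal parameter of a \emph{mixed} $L$-packet, that is, one with both supercuspidal and non-supercuspidal members. At these infinitesimal parameters we compute the microlocal groups and the endoscopic transfers, and find that they agree. A uniqueness argument then identifies the two families of packets.

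\subsection{Main results}
From now on $G=\rG_2(F)$. For $\pi\in\Pi_\psi$, let $\rho_\psi(\pi)\in\Irr(S_\psi)$ be its label in \cite{Tak}. The microlocal group $\mu_\psi(\pi)$, the orbits $C_\pi$ and $C_\psi$, and the virtual character $\eta_\varphi$ are defined in \S\ref{sec:review}.

\begin{theorem}\label{thm:A}
For every Arthur parameter $\psi$ of $G$ we have
\[
\Pi_\psi=\Pi^{\ABV}_{\varphi_\psi},\qquad\text{and}\qquad \rho_\psi(\pi)\simeq\mu_\psi(\pi)\quad\text{for all }\pi\in\Pi_\psi .
\]
The element $s_\psi=\psi(1,1,-1)$ acts on $\mu_\psi(\pi)$ by $(-1)^{\dim C_\pi-\dim C_\psi}$. In particular, the stable virtual character attached to $\psi$ is $\eta_{\varphi_\psi}$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $\varphi$ be any $L$-parameter of $G$.
\begin{enumerate}
\item We have $\Pi_\varphi^{\ABV}=\Pi_\varphi$, except in the following two cases.
\begin{enumerate}
\item $\varphi=\varphi_\psi$ with $\psi$ non-tempered and $S_\psi\neq1$. The packet is then given in Table~\ref{tab:packets}.
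\item $\varphi$ is the parameter of the Langlands quotient $J_{\lo}(\St_\chi)$ of \S\ref{subsec:subgroups}, with $\chi$ of order $3$. The packet then consists of this representation and two supercuspidal representations.
\end{enumerate}
\item The virtual character $\eta_\varphi$ is stable.
\end{enumerate}
\end{theorem}

We also obtain \cite[Conjecture 14.1]{CHL+} for the non-tempered parameters of $\rG_2$; see Corollary~\ref{cor:char}.

Let us describe how these results depend on earlier work.
\begin{enumerate}
\item The closest work is that of Cunningham, Fiori and Zhang \cite{CFZ1,CFZ2}. They computed the ABV-packets of the \emph{unramified} parameters of $\rG_2$ and studied their geometric endoscopic lifting. We use their computation on binary cubics, and our formulas in \S\ref{sec:principal} have geometric counterparts in their papers when $\chi$ is unramified. The ramified parameters and the identification with Takanashi's packets are new.
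\item The paper \cite{CHL+} suggests approaching $\rG_2$ through the geometry of triality-twisted transfer. Our comparison uses only ordinary endoscopy.
\item We take the classification of parameters and the description of the mixed $L$-packets from Aubert--Xu \cite{AX} (for $p\neq 2,3$) and Gan--Savin \cite{GS1,GS2} (for all $p$). The composition series are due to Shahidi \cite{Sha1,Sha2} and Mui\'c \cite{Mui}.
\item The character identities of \cite{Tak} assume the twisted weighted fundamental lemma for $\mathrm{PGSO}_8$ with triality. As explained there, this is known for large $p$. Theorem~\ref{thm:A}, Theorem~\ref{thm:B}(2) and Corollary~\ref{cor:char} inherit this assumption. Theorem~\ref{thm:B}(1) is unconditional.
\end{enumerate}

\medskip\noindent{\sc Notation.}
For $w\in W_F$ put $d_w=\mathrm{diag}(|w|^{1/2},|w|^{-1/2})$. We identify characters of $W_F$ and of $F^\times$. We identify a representation of finite length with its character, so that identities between representations hold in the Grothendieck group. Normalized parabolic induction is denoted by $\ii_M^G$, and the Aubert dual \cite{Aub} of $\pi$ by $\hat\pi$. We write $\St_\chi$ for the Steinberg representation of $\GL_2(F)$ twisted by $\chi\circ\det$. The irreducible representations of $S_3$ are $1$, the two-dimensional representation $\varrho$, and the sign $\varepsilon$. The non-trivial character of $\Z/2$ is $\sgn$.

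\section{Review on microlocal packets}\label{sec:review}

\subsection{Varieties of $L$-parameters}
Let $\varphi\colon W_F\times\SL_2(\C)\to G^\vee$ be an $L$-parameter, and put $S_\varphi=\pi_0(\rZ_{G^\vee}(\varphi))$. The members of its $L$-packet $\Pi_\varphi$ are written $\pi(\varphi,\rho)$, with $\rho\in\Irr(S_\varphi)$.\footnote{For $p=3$, it is not shown in \cite{GS2} that every $\rho$ occurs for certain discrete parameters trivial on $\SL_2(\C)$. This does not affect our arguments.} The \emph{infinitesimal parameter} of $\varphi$ is $\lambda_\varphi(w)=\varphi(w,d_w)$. For an infinitesimal parameter $\lambda$, put
\[
V_\lambda=\{x\in\fg^\vee:\Ad(\lambda(w))x=|w|x\text{ for all }w\in W_F\},\qquad H_\lambda=\rZ_{G^\vee}(\lambda).
\]
The $L$-parameters with infinitesimal parameter $\lambda$ correspond bijectively to the $H_\lambda$-orbits $C_\varphi\subset V_\lambda$. The group $S_\varphi$ is the equivariant fundamental group of $C_\varphi$, and $C_\varphi$ is open when $\varphi$ is tempered. To $\pi=\pi(\varphi,\rho)$ we attach the orbit $C_\pi=C_\varphi$ and the simple perverse sheaf $\cP(\pi)=\IC(C_\varphi,\rho)$.

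\subsection{Microlocal groups}
Let $C\subset V_\lambda$ be an orbit, and let $\xi$ be a generic conormal vector to $C$ at a point $x$. For an equivariant perverse sheaf $\cP$, let $\mu_{x,\xi}(\cP)$ be its Morse group, that is, the space of vanishing cycles of $\xi$ on a normal slice to $C$ at $x$. It is a representation of $\pi_0(\rZ_{H_\lambda}(x,\xi))$, normalized so that $\mu_{x,\xi}(\IC(C,\rho))$ is the pull-back of $\rho$. This is the normalization of the functor $\mathrm{NEvs}$ of \cite{CFMMX}. The dimension $m_C(\cP)$ of $\mu_{x,\xi}(\cP)$ is the multiplicity of the conormal bundle of $C$ in the characteristic cycle of $\cP$. We set
\begin{equation}
\Pi^{\ABV}_\varphi=\{\pi: m_{C_\varphi}(\cP(\pi))\neq0\},\qquad
\eta_\varphi=\sum_\pi(-1)^{\dim C_\pi-\dim C_\varphi}\,m_{C_\varphi}(\cP(\pi))\,\pi ,
\end{equation}
where $\pi$ runs over the irreducible representations with infinitesimal parameter $\lambda_\varphi$.

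\begin{lemma}\label{lem:elementary}\leavevmode
\begin{enumerate}
\item If the closure of an orbit $C'$ is smooth, then $m_C(\IC(C',1))=0$ for $C\neq C'$.
\item Suppose that $V_\lambda=\C^n$ and that the orbits are the coordinate strata. Let $S\subset H_\lambda$ be the stabilizer of a point of $C'=(\C^\times)^n$, and suppose that $S$ is finite and acts trivially on $V_\lambda$. Let $\rho$ be a character of $S$ whose local system has non-trivial monodromy around every coordinate hyperplane. Then along every orbit the Morse group of $\IC(C',\rho)$ is one-dimensional, and $S$ acts on it by $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the sheaf is constant on a smooth closed subvariety, so its characteristic cycle is the conormal bundle of that subvariety.

In (2) the sheaf is an external product of $n$ sheaves $j_!\mathcal{L}[1]$, where $j\colon\C^\times\to\C$ and $\mathcal{L}$ is non-trivial of rank one. Each factor has multiplicity one along both strata of $\C$, and characteristic cycles are multiplicative. Finally, $S$ acts trivially on $V_\lambda$ and by the scalar $\rho$ on the sheaf. Hence it acts by $\rho$ on every Morse group.
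\end{proof}

\subsection{Arthur parameters}
An Arthur parameter $\psi$ is bounded on $W_F$ and algebraic on both copies of $\SL_2(\C)$. We put
\[
\varphi_\psi(w,x)=\psi(w,x,d_w),\qquad \hat\psi(w,x,y)=\psi(w,y,x),\qquad C_\psi=C_{\varphi_\psi}.
\]
We call $\psi$ \emph{tempered} if it is trivial on the second $\SL_2(\C)$, and \emph{co-tempered} if $\hat\psi$ is tempered.

Let $x_\psi$ be the image of the raising operator of the first $\SL_2(\C)$, and $\xi_\psi$ the image of the lowering operator of the second. Then $\xi_\psi$ is a generic conormal vector to $C_\psi$ at $x_\psi$, and the stabilizer of $(x_\psi,\xi_\psi)$ has component group $S_\psi$; see \cite{CFMMX}. We put $\mu_\psi(\pi)=\mu_{x_\psi,\xi_\psi}(\cP(\pi))$. For $s\in\rZ_{G^\vee}(\psi)$ we define
\begin{equation}
\eta_{\psi,s}=\sum_\pi(-1)^{\dim C_\pi-\dim C_\psi}\,\tr\big(s\mid\mu_\psi(\pi)\big)\,\pi .
\end{equation}
Thus $\eta_{\psi,1}=\eta_{\varphi_\psi}$.

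\section{Preliminaries on $\rG_2$}\label{sec:prelim}

\subsection{Subgroups}\label{subsec:subgroups}
Up to conjugacy there are four non-trivial homomorphisms $\SL_2(\C)\to G^\vee=\rG_2(\C)$; see for instance \cite[\S5.1]{AX}.
\begin{itemize}
\item The long and short root homomorphisms $\iota_{\lo}$ and $\iota_{\sh}$. We choose them so that their images $\SL_2^{\lo}$ and $\SL_2^{\sh}$ are the centralizers of each other. These images generate $\SO_4(\C)=\rZ_{G^\vee}(z)$, where $z=\iota_{\lo}(-1)=\iota_{\sh}(-1)$.
\item The subregular homomorphism $\iota_{\sub}(x)=\iota_{\lo}(x)\iota_{\sh}(x)$. Its centralizer is $S_3$ and contains $z$. An element of order $3$ of this $S_3$ has centralizer $\SL_3(\C)$, in which $\iota_{\sub}$ is principal.
\item The regular homomorphism $\iota_{\reg}$, whose centralizer is trivial.
\end{itemize}
As a representation of $\SL_2^{\lo}\times\SL_2^{\sh}$,
\begin{equation}\label{eq:adjoint}
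\fg^\vee=\mathfrak{sl}_2^{\lo}\oplus\mathfrak{sl}_2^{\sh}\oplus(\C^2\boxtimes\Sym^3\C^2).
\end{equation}

Let $\{\gamma,\gamma'\}=\{\lo,\sh\}$. Let $M_\gamma^\vee\simeq\GL_2(\C)$ be the Levi subgroup generated by $\SL_2^\gamma$ and the diagonal torus of $\SL_2^{\gamma'}$. Here $\iota_{\gamma'}(\mathrm{diag}(t,t^{-1}))$ corresponds to the scalar $t$. Let $M_\gamma\simeq\GL_2(F)$ be the corresponding Levi subgroup of $G$. For an irreducible tempered representation $\tau$ of $\GL_2(F)$, put
\[
I_\gamma(\tau)=\ii_{M_\gamma}^G(\tau\otimes|{\det}|^{1/2}),
\]
and let $J_\gamma(\tau)$ be its Langlands quotient.

\subsection{The local Langlands correspondence}\label{subsec:LLC}
We use the correspondence of \cite{GS2}. It is compatible with the Langlands classification and with parabolic induction of tempered representations. The infinitesimal parameter of $\pi$ depends only on the supercuspidal support of $\pi$.

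Besides the parameter of the Steinberg representation, there are two families of discrete parameters which are non-trivial on $\SL_2(\C)$:
\[
\varphi_{\gamma,\tau}(w,x)=\iota_\gamma(\varphi_\tau(w))\,\iota_{\gamma'}(x),\qquad
\varphi_r(w,x)=r(w)\,\iota_{\sub}(x).
\]
Here $\tau$ is a supercuspidal representation of $\PGL_2(F)$ with parameter $\varphi_\tau$, and $r\colon W_F\to S_3$ is a homomorphism. The component groups are $\langle z\rangle$ and $\rZ_{S_3}(r)$ respectively. We denote the infinitesimal parameters by $\lambda_{\gamma,\tau}$ and $\lambda_r$.

When $r$ has abelian image, we view it as a character $\chi$ of order $1$, $2$ or $3$, and write $\varphi_\chi$ and $\lambda_\chi$. If $\chi$ has order $2$, we take its image to be $\langle z\rangle$. We use the following names:
\begin{align*}
&\delta_\gamma(\tau)=\pi(\varphi_{\gamma,\tau},1), && \pi_\gamma(\tau)=\pi(\varphi_{\gamma,\tau},\sgn),\\
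&\delta(r)=\pi(\varphi_r,1), && \pi_\chi(\rho)=\pi(\varphi_\chi,\rho)\quad(\chi\neq1,\ \rho\neq1).
\end{align*}
For trivial $r$, the members of the packet with enhancements $1,\varrho,\varepsilon$ are denoted by $\delta_1,\delta_\varrho,\pi_\varepsilon$. The representations denoted by $\pi$ in this list are supercuspidal, and those denoted by $\delta$ are not. Finally, $J_0(r)$ denotes the representation attached to the zero orbit of $V_{\lambda_r}$.

\subsection{Endoscopy}
Let $s\in G^\vee$ have centralizer $\SO_4(\C)$ or $\SL_3(\C)$. The corresponding endoscopic group $G_s$ is the split group $\SO_4(F)$ or $\PGL_3(F)$. Let $\Tran_s$ be the Whittaker-normalized transfer of stable virtual characters from $G_s$ to $G$. We need the following two facts, both recalled in \cite{Tak}. The first is Takanashi's theorem on tempered packets, and we normalize enhancements as in that theorem.
\begin{itemize}
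\item[(E1)] For tempered $\varphi$, the character $S\Theta_\varphi=\sum_\rho\dim(\rho)\,\pi(\varphi,\rho)$ is stable. If $\varphi$ is discrete and commutes with $s$, then
\[
\Tran_s(S\Theta^{G_s}_\varphi)=\sum_\rho\tr\rho(s)\,\pi(\varphi,\rho).
\]
\item[(E2)] Every proper Levi subgroup $M$ of $G_s$ is identified with a Levi subgroup of $G$, and $\Tran_s\circ\,\ii_M^{G_s}=\ii_M^G$.
\end{itemize}
All virtual characters of the proper Levi subgroups of $G$ are stable. Hence so are all properly induced virtual characters of $G$. We write $\equiv$ for congruence modulo the span of the latter.

\begin{lemma}\label{lem:stable}
Let $\varphi$ be $\varphi_{\gamma,\tau}$ or $\varphi_r$. Let $\Theta$ be a stable virtual character with $\Theta\equiv\sum_\rho c_\rho\,\pi(\varphi,\rho)$. Then $c_\rho=c_1\dim\rho$ for all $\rho$.
\end{lemma}

\begin{proof}
Let $s\in S_\varphi=\rZ_{G^\vee}(\varphi)$ be non-trivial. Its centralizer is $\SO_4(\C)$ or $\SL_3(\C)$.

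Let $g\in G$ be strongly regular and elliptic, with centralizer $T$. The conjugacy classes in the stable class of $g$ are indexed by $H^1(F,T)$. Since $T$ is anisotropic, this group is dual to the finite group of Galois-fixed points of $T^\vee$. Along the stable class, each transfer factor transforms by the character of $H^1(F,T)$ given by a conjugate of $s^{\pm1}$ \cite{LS}. This character is non-trivial. Hence the values of $\Tran_s(S\Theta_\varphi^{G_s})$ on the stable class of $g$ sum to zero.

It follows that $\Theta$ is orthogonal to $\Tran_s(S\Theta_\varphi^{G_s})$ for the elliptic inner product. Properly induced characters vanish on the regular elliptic set, and discrete series characters are orthonormal there \cite{Clo}. By (E1) we get $\sum_\rho c_\rho\,\overline{\tr\rho(s)}=0$ for all $s\neq1$. So $\sum_\rho c_\rho\,\rho$ is a multiple of the regular representation.
\end{proof}

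\section{The Galois side for $\rG_2$}\label{sec:Galois}

\subsection{Classification of Arthur parameters}
We sort the non-tempered Arthur parameters by their restriction to the second $\SL_2(\C)$. By \S\ref{subsec:subgroups}, they are
\begin{equation}\label{eq:list}
\psi_{\reg}(w,x,y)=\iota_{\reg}(y),\qquad
\psi_r(w,x,y)=r(w)\,\iota_{\sub}(y),\qquad
\psi_{\gamma,\tau}(w,x,y)=\iota_\gamma(\varphi_\tau(w,x))\,\iota_{\gamma'}(y).
\end{equation}
Now $\tau$ is any irreducible tempered representation of $\PGL_2(F)$. We have $s_\psi=1$ in the first two cases and $s_\psi=z$ in the third. The group $S_\psi$ is trivial for $\psi_{\reg}$ and equals $\rZ_{S_3}(r)$ for $\psi_r$. For $\psi_{\gamma,\tau}$ it is $\langle z\rangle$ if $\tau$ is square-integrable, and it is trivial otherwise.

The $L$-packet of $\varphi_\psi$ is $\{1_G\}$, $\{J_0(r)\}$ and $\{J_\gamma(\tau)\}$ respectively. All of these parameters are co-tempered, except $\psi_{\gamma,\St_\chi}$ with $\chi^2=1$. The latter has infinitesimal parameter $\lambda_\chi$, and $\hat\psi_{\gamma,\St_\chi}=\psi_{\gamma',\St_\chi}$.

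\subsection{Binary cubics}
Let $\lambda_1(w)=\iota_{\sub}(d_w)$. Then $H_{\lambda_1}\simeq\GL_2(\C)$, and $V_{\lambda_1}\simeq\Sym^3\C^2\otimes\det^{-1}$ is the space of binary cubics. Its orbits are $C_0=\{0\}$ and the sets $C_i$ of non-zero cubics with exactly $i$ distinct roots, for $i=1,2,3$. Their dimensions are $0,2,3,4$. The first three orbits correspond to
\[
J_0:=J_0(1),\qquad J_1:=J_{\lo}(\St),\qquad J_2:=J_{\sh}(\St).
\]
They are the orbits $C_\psi$ for $\psi=\psi_1$, $\psi_{\lo,\St}$ and $\psi_{\sh,\St}$, where $\psi_1$ denotes $\psi_r$ with $r$ trivial.

\begin{proposition}[{\cite{CFZ1}}]\label{prop:cubics}
The representations $\mu_\psi(\pi)$ at $\lambda_1$ are given by Table~\ref{tab:cubics}.
\end{proposition}

\begin{table}[ht]
\begin{tabular}{|c|c||c|c|c|c|c|c|}
\hline
$\psi$ & $S_\psi$ & $J_0$ & $J_1$ & $J_2$ & $\delta_1$ & $\delta_\varrho$ & $\pi_\varepsilon$\\ \hline\hline
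$\psi_1$ & $S_3$ & $1$ & $\varrho$ & $0$ & $0$ & $0$ & $\varepsilon$\\ \hline
$\psi_{\lo,\St}$ & $\Z/2$ & $0$ & $1$ & $\sgn$ & $0$ & $0$ & $1$\\ \hline
$\psi_{\sh,\St}$ & $\Z/2$ & $0$ & $0$ & $1$ & $0$ & $\sgn$ & $\sgn$\\ \hline
\end{tabular}
\vskip0.2cm
\caption{Microlocal groups on binary cubics.}\label{tab:cubics}
\end{table}

\subsection{The other varieties $V_\lambda$}

\begin{proposition}\label{prop:varieties}
Let $\lambda$ be an infinitesimal parameter which is not conjugate to $\lambda_1$. Then every orbit closure in $V_\lambda$ is a linear subspace. Moreover:
\begin{enumerate}
\item Suppose that $\lambda=\lambda_{\gamma,\tau}$ with $\tau$ supercuspidal, or that $\lambda=\lambda_\chi$ with $\chi$ of order $2$ or $3$. Then $\dim V_\lambda$ is $1$ or $2$ respectively, and only the open orbit carries non-trivial irreducible local systems. Each of these satisfies the hypotheses of Lemma~\ref{lem:elementary}(2).
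\item In all other cases, either $V_\lambda=0$, or $S_\varphi=1$ for every $\varphi$ with infinitesimal parameter $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda=\lambda_{\gamma,\tau}$. The space $V_\lambda$ consists of the vectors fixed by $\iota_\gamma\circ\varphi_\tau$ which have weight $2$ for the diagonal torus of $\SL_2^{\gamma'}$. This torus has only odd weights on the last summand of \eqref{eq:adjoint}. So $V_\lambda$ is the positive root line of $\mathfrak{sl}_2^{\gamma'}$. Since $\varphi_\tau$ is irreducible, $H_\lambda$ is the centre $\C^\times$ of $M_\gamma^\vee$, and $t\in\C^\times$ acts on $V_\lambda$ by $t^2$. This proves (1) for $\lambda_{\gamma,\tau}$.

Let $\lambda=\lambda_\chi$ with $\chi$ of order $2$ or $3$. The group $\rZ_{G^\vee}(\chi)$ is $\SO_4(\C)$ or $\SL_3(\C)$, and $\iota_{\sub}$ is principal in it. Hence $H_\lambda$ is a maximal torus $T^\vee$, and $V_\lambda$ is the sum of the two simple root spaces of $\rZ_{G^\vee}(\chi)$. The generic stabilizer is the centre of $\rZ_{G^\vee}(\chi)$, which acts trivially on $V_\lambda$.

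The stabilizer of a non-zero point of an axis is the kernel of a root. It is connected because $G^\vee$ is adjoint. Therefore the axes carry no non-trivial equivariant local system. For the same reason, a non-trivial irreducible local system on the open orbit extends across neither axis. This completes the proof of (1).

Let $\lambda=\lambda_r$ with $r$ surjective. Then $V_\lambda$ is the line of $S_3$-fixed vectors in $V_{\lambda_1}$, and $H_\lambda$ is the centre of $\GL_2(\C)$. It acts simply transitively on $V_\lambda\setminus\{0\}$, so (2) holds.

Finally, let $\lambda$ be none of the above, and suppose that $V_\lambda\neq0$. Let $\varphi$ correspond to any non-zero orbit. Its restriction to $\SL_2(\C)$ is not subregular, since $\lambda$ is not of the form $\lambda_r$. If it is regular, then $\varphi|_{W_F}$ is trivial. If it is $\iota_{\gamma'}$, then $\varphi|_{W_F}\colon W_F\to\SL_2^\gamma$ is reducible, since $\lambda$ is not of the form $\lambda_{\gamma,\tau}$. In both cases $S_\varphi=1$, and $\lambda$ takes values in a maximal torus $T^\vee$. As $\lambda$ is unbounded, $H_\lambda$ lies in a Levi subgroup $\GL_2(\C)$ containing $T^\vee$. So $H_\lambda$ is connected, and (2) follows.

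It remains to describe the orbit closures in this last case. The space $V_\lambda$ is the sum of the root spaces for the roots $\alpha$ with $\alpha\circ\lambda=|\cdot|$. These roots lie on an affine line which avoids the origin. In the root system $\rG_2$, such a line contains at most two roots, unless it contains a root string of length four.

If three roots of such a string occurred in $V_\lambda$, then two consecutive ones would occur. These form a basis of the root lattice, so $\lambda$ would be conjugate to $\lambda_1$. Hence $V_\lambda$ has at most two weights, and they are linearly independent. An orbit closure is irreducible and $T^\vee$-stable, so it is a coordinate subspace.
\end{proof}

\begin{corollary}\label{cor:ABV}
Theorem~\ref{thm:B}(1) holds. For non-tempered $\psi$, the set $\Pi^{\ABV}_{\varphi_\psi}$ and the representations $\mu_\psi(\pi)$ are those of Table~\ref{tab:packets}. For every $\psi$, the element $s_\psi$ acts on $\mu_\psi(\pi)$ by $(-1)^{\dim C_\pi-\dim C_\psi}$.
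\end{corollary}

\begin{proof}
If $C_\varphi$ is open, the Morse group is the generic stalk. So $\Pi^{\ABV}_\varphi=\Pi_\varphi$, and the Morse group of $\pi(\varphi,\rho)$ is $\rho$. This covers the tempered parameters and the case $V_\lambda=0$. In the remaining cases of Proposition~\ref{prop:varieties}(2), Lemma~\ref{lem:elementary}(1) gives $\Pi^{\ABV}_\varphi=\Pi_\varphi$.

In the situation of Proposition~\ref{prop:varieties}(1), let $\varphi^\circ$ be the parameter of the open orbit, and let $\varphi\neq\varphi^\circ$. By Lemma~\ref{lem:elementary},
\[
\Pi^{\ABV}_\varphi=\{\pi(\varphi,1)\}\cup\{\pi(\varphi^\circ,\rho):\rho\neq1\},
\]
with Morse groups $1$ and $\rho$ respectively. By \eqref{eq:list}, each such $\varphi$ is of the form $\varphi_\psi$, except for the two axes of $V_{\lambda_\chi}$ with $\chi$ of order $3$. These correspond to $J_{\lo}(\St_\chi)$ and $J_{\lo}(\St_{\chi^{-1}})$.

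The parameter $\lambda_1$ is covered by Proposition~\ref{prop:cubics}. For the last assertion, note that $\dim C_\pi-\dim C_\psi$ is even throughout the packets of $\psi_r$ and $\psi_{\reg}$. In the packets of $\psi_{\gamma,\tau}$, it is odd exactly for the members labelled $\sgn$.
\end{proof}

\section{The intermediate series}\label{sec:intermediate}

In this section and the next, we compute the transfer of the stable character $S\Theta^{G_s}_\psi$ of the Arthur packet of $G_s$ attached to $\psi$. We use the following description of these characters.
\begin{itemize}
\item For $\PGL_3(F)$, only the packets consisting of a single character of the group will occur.
\item For $\SO_4(F)$, the character $S\Theta^{G_z}_\psi$ is obtained by restriction from the similitude group $(\GL_2(F)\times\GL_2(F))/F^\times$. A factor on which the second $\SL_2(\C)$ is non-trivial carries a one-dimensional representation. We expand the latter as a principal series minus a twisted Steinberg representation.
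\end{itemize}

\subsection{Parameters of root type}\label{subsec:sc}
Let $\psi=\psi_{\gamma,\tau}$ with $\tau$ supercuspidal. By \cite{Sha1,Sha2}, and the assignment of parameters in \cite{GS1,AX}, we have
\[
I_\gamma(\tau)=\delta_\gamma(\tau)+J_\gamma(\tau).
\]
On $G_z=\SO_4(F)$ we have $S\Theta^{G_z}_\psi=\ii_{M_\gamma}^{G_z}(\tau\otimes|{\det}|^{1/2})-S\Theta^{G_z}_{\varphi_{\gamma,\tau}}$. So (E1) and (E2) give
\begin{equation}\label{eq:sc}
\Tran_z(S\Theta^{G_z}_\psi)=I_\gamma(\tau)-\big(\delta_\gamma(\tau)-\pi_\gamma(\tau)\big)=J_\gamma(\tau)+\pi_\gamma(\tau)=\eta_{\psi,z}.
\end{equation}
Moreover $\eta_{\psi,1}=J_\gamma(\tau)-\pi_\gamma(\tau)=I_\gamma(\tau)-S\Theta_{\varphi_{\gamma,\tau}}$ is stable.

\subsection{Subregular parameters with image $S_3$}\label{subsec:S3}
Let $r$ be surjective. Let $\tau_r$ be the supercuspidal representation of $\GL_2(F)$ with parameter $\varrho\circ r$. By the same references,
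\[
\ii_{M_{\sh}}^G(\tau_r\otimes|{\det}|)=\delta(r)+J_0(r).
\]
These are the two constituents of a representation induced from a supercuspidal representation of a maximal Levi subgroup. Hence Aubert duality exchanges them.

\section{The principal series}\label{sec:principal}

\subsection{Composition series}
Let $\chi$ have order at most $3$, and let $I(\chi)$ be the principal series with infinitesimal parameter $\lambda_\chi$. The following decompositions are due to Mui\'c \cite[Propositions 4.1--4.3]{Mui}. For the enhanced parameters of the constituents, see \cite{GS1} and \cite[\S9]{AX}.

If $\chi$ has order $2$, then
\begin{equation}\label{eq:JH2}
I_\gamma(\St_\chi)=\delta(\chi)+J_\gamma(\St_\chi),\qquad
I(\chi)=\delta(\chi)+J_{\lo}(\St_\chi)+J_{\sh}(\St_\chi)+J_0(\chi).
\end{equation}
If $\chi$ has order $3$, then
\begin{equation}\label{eq:JH3}
I_{\lo}(\St_{\chi^{\pm1}})=\delta(\chi)+J_{\lo}(\St_{\chi^{\pm1}}),\qquad
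I(\chi)=\delta(\chi)+J_{\lo}(\St_\chi)+J_{\lo}(\St_{\chi^{-1}})+J_0(\chi).
\end{equation}
If $\chi=1$, then
\begin{equation}\label{eq:JH1}
\begin{gathered}
I_{\lo}(\St)=\delta_1+J_1+J_2,\qquad I_{\sh}(\St)=\delta_1+\delta_\varrho+J_2,\\
I(1)=\delta_1+\delta_\varrho+J_0+J_1+2J_2.
\end{gathered}
\end{equation}

\subsection{Transfer from $\SO_4$}
Let $\chi^2=1$, and put $\Theta_z=\sum_\rho\tr\rho(z)\,\pi(\varphi_\chi,\rho)$. Expanding the one-dimensional factors as in \S\ref{sec:intermediate}, and applying (E1) and (E2), we obtain
\begin{align*}
\Tran_z(S\Theta^{G_z}_{\psi_{\gamma,\St_\chi}})&=I_\gamma(\St_\chi)-\Theta_z,\\
\Tran_z(S\Theta^{G_z}_{\psi_\chi})&=I(\chi)-I_{\lo}(\St_\chi)-I_{\sh}(\St_\chi)+\Theta_z.
\end{align*}

If $\chi\neq1$, then $\Theta_z=\delta(\chi)-\pi_\chi(\sgn)$. By \eqref{eq:JH2}, the transfers for $\psi_{\gamma,\St_\chi}$ and $\psi_\chi$ are respectively
\begin{equation}\label{eq:quad}
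J_\gamma(\St_\chi)+\pi_\chi(\sgn),\qquad J_0(\chi)-\pi_\chi(\sgn).
\end{equation}

If $\chi=1$, then $z$ is a transposition in $S_3$, so $\Theta_z=\delta_1-\pi_\varepsilon$. By \eqref{eq:JH1}, the transfers for $\psi_{\lo,\St}$, $\psi_{\sh,\St}$ and $\psi_1$ are respectively
\begin{equation}\label{eq:triv2}
J_1+J_2+\pi_\varepsilon,\qquad J_2+\delta_\varrho+\pi_\varepsilon,\qquad J_0-\pi_\varepsilon.
\end{equation}

\subsection{Transfer from $\PGL_3$}
Let $\chi^3=1$, and let $s\in S_3$ have order $3$. The packet of $\psi_\chi$ on $\PGL_3(F)$ consists of the character $\chi\circ\det$. This character is the alternating sum of the four standard modules with the same supercuspidal support. The two which are induced from maximal Levi subgroups transfer to $I_{\lo}(\St_\chi)$ and $I_{\lo}(\St_{\chi^{-1}})$. Hence
\[
\Tran_s(S\Theta^{G_s}_{\psi_\chi})=I(\chi)-I_{\lo}(\St_\chi)-I_{\lo}(\St_{\chi^{-1}})+\sum_\rho\tr\rho(s)\,\pi(\varphi_\chi,\rho).
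\]
For $\chi=1$, the last sum is $\delta_1-\delta_\varrho+\pi_\varepsilon$. By \eqref{eq:JH3} and \eqref{eq:JH1}, the transfer is therefore
\begin{equation}\label{eq:cubic}
J_0(\chi)+\sum_{\rho\neq1}\rho(s)\,\pi_\chi(\rho)\quad\text{if }\chi\neq1,\qquad\qquad
J_0-J_1+\pi_\varepsilon\quad\text{if }\chi=1.
\end{equation}

\begin{proposition}\label{prop:transfer}
Let $\psi$ be non-tempered with $S_\psi\neq1$. Then $\Tran_s(S\Theta^{G_s}_\psi)=\eta_{\psi,s}$ for every non-trivial $s\in S_\psi=\rZ_{G^\vee}(\psi)$.
\end{proposition}

\begin{proof}
The formulas \eqref{eq:sc}, \eqref{eq:quad}, \eqref{eq:triv2} and \eqref{eq:cubic} cover all such pairs $(\psi,s)$. By Corollary~\ref{cor:ABV}, we have $\eta_{\psi,s}=\sum_\pi\tr(ss_\psi\mid\mu_\psi(\pi))\,\pi$.

For $\psi_{\gamma,\tau}$ we have $ss_\psi=1$, so $\eta_{\psi,s}$ is the sum of the members of the ABV-packet. This agrees with the formulas above. For $\psi_r$ we have $s_\psi=1$. The formulas again agree with Table~\ref{tab:packets}, since $\tr\varrho$ is $0$ on transpositions and $-1$ on elements of order $3$.
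\end{proof}

\subsection{Stability}

\begin{proposition}\label{prop:stability}
The virtual character $\eta_\varphi$ is stable for every $L$-parameter $\varphi$.
\end{proposition}

\begin{proof}
Let $\lambda=\lambda_\varphi$. The case of tempered $\varphi$ is (E1), and the zero orbit for $\lambda_{\gamma,\tau}$ was treated in \S\ref{subsec:sc}.

Let $\lambda=\lambda_\chi$, and put $S=S\Theta_{\varphi_\chi}$. Suppose that $\chi\neq1$, and let $I'$ and $I''$ be the standard modules attached to the two axes. By \eqref{eq:JH2} and \eqref{eq:JH3}, the characters $\eta_\varphi$ of the three non-open orbits are
\[
I'-S,\qquad I''-S,\qquad I(\chi)-I'-I''+S.
\]
If $\chi=1$, then $S=\delta_1+2\delta_\varrho+\pi_\varepsilon$. By \eqref{eq:JH1}, the three characters are
\begin{align*}
J_2-\delta_\varrho-\pi_\varepsilon&=I_{\sh}(\St)-S,\\
J_1-J_2+\pi_\varepsilon&=I_{\lo}(\St)-2I_{\sh}(\St)+S,\\
J_0+2J_1+\pi_\varepsilon&=I(1)+I_{\lo}(\St)-3I_{\sh}(\St)+S.
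\end{align*}
All of these are stable.

It remains to treat the parameters of Proposition~\ref{prop:varieties}(2). Suppose that $V_\lambda=0$. Then only one $L$-parameter has infinitesimal parameter $\lambda$, so its standard modules are irreducible. Thus $\eta_\varphi$ is either $S\Theta_\varphi$ or properly induced.

Otherwise all $L$-packets with infinitesimal parameter $\lambda$ are singletons. Each standard module is then properly induced or is the only member of a tempered packet, so it is stable. Every irreducible representation with infinitesimal parameter $\lambda$ is a linear combination of these standard modules, and hence is stable too.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{List of properties of the Arthur packets}
For tempered $\psi$, the packet $\Pi_\psi$ is the $L$-packet, labelled by the enhancements. For non-tempered $\psi$, Takanashi \cite{Tak} constructs a finite set $\Pi_\psi\subset\Irr(G)$ and a map $\rho_\psi\colon\Pi_\psi\to\Irr(S_\psi)$. Put
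\[
\Theta_{\psi,s}=\sum_{\pi\in\Pi_\psi}\tr\big(ss_\psi\mid\rho_\psi(\pi)\big)\,\pi .
\]
We use only the following properties of these packets.

\begin{property}\label{P1}
If $\psi$ is co-tempered, then $\Pi_\psi=\{\hat\pi:\pi\in\Pi_{\hat\psi}\}$.
\end{property}

\begin{property}\label{P2}
The virtual character $\Theta_{\psi,1}$ is stable. The labels have the usual normalization, in which $\pi(\varphi_\psi,1)$ has the trivial label.
\end{property}

\begin{property}\label{P3}
If $s\in\rZ_{G^\vee}(\psi)$ has centralizer $\SO_4(\C)$ or $\SL_3(\C)$, then $\Theta_{\psi,s}=\Tran_s(S\Theta^{G_s}_\psi)$.
\end{property}

\subsection{Proofs of the main results}
Theorem~\ref{thm:B} follows from Corollary~\ref{cor:ABV} and Proposition~\ref{prop:stability}. For parameters of root type, Property~\ref{P3} does not detect the labels, so Theorem~\ref{thm:A} requires one more lemma.

\begin{lemma}\label{lem:unique}
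Let $\psi$ be non-tempered. Every stable virtual character supported on $\Pi^{\ABV}_{\varphi_\psi}$ is a multiple of $\eta_{\psi,1}$.
\end{lemma}

\begin{proof}
If $S_\psi=1$, the packet is a singleton. Assume that $S_\psi\neq1$, and let $\varphi^\circ$ be the parameter of the open orbit. Since $\eta_{\psi,1}$ is stable, it suffices to show that a stable $\Theta$ supported on $\Pi^{\ABV}_{\varphi_\psi}\setminus\{\pi(\varphi_\psi,1)\}$ is zero. By \eqref{eq:JH1},
\[
J_1\equiv\delta_\varrho,\qquad J_2\equiv-\delta_1-\delta_\varrho .
\]

Suppose that $\psi\neq\psi_{\lo,\St}$. By Table~\ref{tab:packets}, the representations in the support of $\Theta$ are congruent to distinct representations $\pi(\varphi^\circ,\rho)$ with $\rho\neq1$. So $c_1=0$ in Lemma~\ref{lem:stable}, and $\Theta=0$.

If $\psi=\psi_{\lo,\St}$, then $\Theta=aJ_2+b\pi_\varepsilon\equiv-a\delta_1-a\delta_\varrho+b\pi_\varepsilon$. Lemma~\ref{lem:stable} gives $-a=-2a$ and $b=-a$. Hence $\Theta=0$.
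\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The assertion about $s_\psi$ is part of Corollary~\ref{cor:ABV}. If $\psi$ is tempered, then $C_\psi$ is open, and both packets are the $L$-packet labelled by its enhancements. Let $\psi$ be non-tempered.

\emph{Case 1: $S_\psi=1$.} Then $\Pi^{\ABV}_{\varphi_\psi}=\{\pi(\varphi_\psi,1)\}$. The parameter $\psi$ is co-tempered, and $\Pi_{\hat\psi}$ has a single member $\sigma$. By Property~\ref{P1}, we must show that $\hat\sigma=\pi(\varphi_\psi,1)$.

For $\psi_{\reg}$, this says that the dual of the Steinberg representation is trivial. For $\psi_r$ with $r$ surjective, it was shown in \S\ref{subsec:S3}. The remaining case is $\psi_{\gamma,\tau}$ with $\varphi_\tau=\omega\oplus\omega^{-1}$ and $\omega$ unitary. Here $\sigma=\ii_{M_{\gamma'}}^G(\St_\omega)$ and $\hat\sigma=\ii_{M_{\gamma'}}^G(\omega\circ\det)$. Their sum is a principal series having $J_\gamma(\tau)$ as a constituent. Since $J_\gamma(\tau)$ is not tempered, it equals $\hat\sigma$.

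\emph{Case 2: $\psi=\psi_r$ with $S_\psi\neq1$.} By Property~\ref{P3} and Proposition~\ref{prop:transfer}, we have $\Theta_{\psi,s}=\eta_{\psi,s}$ for all $s\neq1$. Put $\rho_\psi(\pi)=0$ for $\pi\notin\Pi_\psi$. Since $s_\psi=1$, linear independence of characters shows that $\rho_\psi(\pi)$ and $\mu_\psi(\pi)$ have the same trace at every $s\neq1$. So they differ by an integer multiple of the regular representation of $S_\psi$.

Each of them is irreducible or zero, and the regular representation has at least two distinct constituents. Hence the multiple is zero, and $\rho_\psi(\pi)\simeq\mu_\psi(\pi)$ for all $\pi$.

\emph{Case 3: $\psi=\psi_{\gamma,\tau}$ with $\tau$ square-integrable.} Here $S_\psi=\{1,z\}$ and $s_\psi=z$. The identity $\Theta_{\psi,z}=\eta_{\psi,z}$ reads
\[
\sum_{\pi\in\Pi_\psi}\pi=\sum_{\pi\in\Pi^{\ABV}_{\varphi_\psi}}\pi ,
\]
so the two packets are equal as sets. By Property~\ref{P2} and Lemma~\ref{lem:unique}, the character $\Theta_{\psi,1}$ is a multiple of $\eta_{\psi,1}$. Both contain $J_\gamma(\tau)$ with coefficient $1$, so they are equal. This means that $z$ acts by the same sign on $\rho_\psi(\pi)$ and on $\mu_\psi(\pi)$, for every $\pi$.
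\end{proof}

Write $C\geq C'$ if $C'$ lies in the closure of $C$.

\begin{corollary}\label{cor:char}
Let $\psi$ be non-tempered, with infinitesimal parameter $\lambda$. Then $\Pi_\psi$ is the set of irreducible representations $\pi$ with infinitesimal parameter $\lambda$ such that
\[
C_\pi\geq C_\psi\qquad\text{and}\qquad C_{\hat\pi}\geq C_{\hat\psi}.
\]
The space of stable virtual characters supported on this set is one-dimensional.
\end{corollary}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{lem:unique}. If $\psi$ is co-tempered, then $C_\psi=\{0\}$ and $C_{\hat\psi}$ is open. The first assertion is then Property~\ref{P1}.

Let $\psi=\psi_{\gamma,\St_\chi}$. Aubert duality fixes supercuspidal representations and preserves $I(\chi)$. It carries the constituents of $I_\gamma(\St_\chi)$ to those of $I(\chi)-I_\gamma(\St_\chi)$, for both values of $\gamma$. By \eqref{eq:JH2} and \eqref{eq:JH1}, this forces
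\begin{align*}
&\delta(\chi)\leftrightarrow J_0(\chi),\qquad J_{\lo}(\St_\chi)\leftrightarrow J_{\sh}(\St_\chi) &&\text{if }\chi\neq1,\\
&\delta_1\leftrightarrow J_0,\qquad \delta_\varrho\leftrightarrow J_1,\qquad J_2\leftrightarrow J_2 &&\text{if }\chi=1.
\end{align*}
For $\chi\neq1$, the two conditions select $\{J_\gamma(\St_\chi),\pi_\chi(\sgn)\}$. For $\psi_{\lo,\St}$ they read $C_\pi\geq C_1$ and $C_{\hat\pi}\geq C_2$, which selects $\{J_1,J_2,\pi_\varepsilon\}$. For $\psi_{\sh,\St}$ they select the dual set $\{\delta_\varrho,J_2,\pi_\varepsilon\}$. These are the packets of Table~\ref{tab:packets}.
\end{proof}

\subsection{Summary of the packets}
Table~\ref{tab:packets} lists the non-tempered packets, as computed in Corollary~\ref{cor:ABV}. Each member is followed by its label in brackets. The first member in each row is $\pi(\varphi_\psi,1)$.

\begin{table}[ht]
\begin{tabular}{|l|c|l|}
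\hline
Parameter $\psi$ & $S_\psi$ & Packet and labels\\ \hline\hline
$\psi_{\reg}$ & $1$ & $1_G\,[1]$\\ \hline
$\psi_r$, $r$ trivial & $S_3$ & $J_0\,[1],\quad J_1\,[\varrho],\quad \pi_\varepsilon\,[\varepsilon]$\\ \hline
$\psi_\chi$, $\chi$ of order $2$ & $\Z/2$ & $J_0(\chi)\,[1],\quad \pi_\chi(\sgn)\,[\sgn]$\\ \hline
$\psi_\chi$, $\chi$ of order $3$ & $\Z/3$ & $J_0(\chi)\,[1],\quad \pi_\chi(\rho)\,[\rho]$ for both $\rho\neq1$\\ \hline
$\psi_r$, $r$ surjective & $1$ & $J_0(r)\,[1]$\\ \hline
$\psi_{\gamma,\tau}$, $\tau$ a principal series & $1$ & $J_\gamma(\tau)\,[1]$\\ \hline
$\psi_{\gamma,\tau}$, $\tau$ supercuspidal & $\Z/2$ & $J_\gamma(\tau)\,[1],\quad \pi_\gamma(\tau)\,[\sgn]$\\ \hline
$\psi_{\gamma,\St_\chi}$, $\chi$ of order $2$ & $\Z/2$ & $J_\gamma(\St_\chi)\,[1],\quad \pi_\chi(\sgn)\,[\sgn]$\\ \hline
$\psi_{\lo,\St}$ & $\Z/2$ & $J_1\,[1],\quad J_2\,[\sgn],\quad \pi_\varepsilon\,[1]$\\ \hline
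$\psi_{\sh,\St}$ & $\Z/2$ & $J_2\,[1],\quad \delta_\varrho\,[\sgn],\quad \pi_\varepsilon\,[\sgn]$\\ \hline
\end{tabular}
\vskip0.2cm
\caption{The packets of the non-tempered Arthur parameters of $\rG_2(F)$.}\label{tab:packets}
\end{table}

\begin{thebibliography}{CFMMX}

\bibitem[AAM]{AAM} J.~Adams, N.~Arancibia Robert and P.~Mezo, \emph{Equivalent definitions of Arthur packets for real classical groups}, Mem. Amer. Math. Soc. (2024).

\bibitem[ABV]{ABV} J.~Adams, D.~Barbasch and D.~Vogan, \emph{The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. 104, Birkh\"auser, 1992.

\bibitem[Art]{Art} J.~Arthur, \emph{Unipotent automorphic representations: conjectures}, Ast\'erisque 171--172 (1989), 13--71.

\bibitem[Aub]{Aub} A.-M.~Aubert, \emph{Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique}, Trans. Amer. Math. Soc. 347 (1995), 2179--2189; erratum, ibid. 348 (1996).

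\bibitem[AX]{AX} A.-M.~Aubert and Y.~Xu, \emph{The explicit local Langlands correspondence for $\rG_2$}, arXiv:2208.12391.

\bibitem[Clo]{Clo} L.~Clozel, \emph{Invariant harmonic analysis on the Schwartz space of a reductive $p$-adic group}, in: Harmonic analysis on reductive groups, Progr. Math. 101, Birkh\"auser, 1991.

\bibitem[CFMMX]{CFMMX} C.~Cunningham, A.~Fiori, A.~Moussaoui, J.~Mracek and B.~Xu, \emph{Arthur packets for $p$-adic groups by way of microlocal vanishing cycles of perverse sheaves, with examples}, Mem. Amer. Math. Soc. 276 (2022).

\bibitem[CFZ1]{CFZ1} C.~Cunningham, A.~Fiori and Q.~Zhang, \emph{Arthur packets for $G_2$ and perverse sheaves on cubics}, Adv. Math. 395 (2022).

\bibitem[CFZ2]{CFZ2} C.~Cunningham, A.~Fiori and Q.~Zhang, \emph{Toward the endoscopic classification of unipotent representations of $p$-adic $G_2$}, arXiv preprint, 2021.

\bibitem[CHL+]{CHL+} C.~Cunningham, A.~Hazeltine, B.~Liu, C.-H.~Lo, M.~Ray, B.~Xu and J.~Sch\"urmann, \emph{Geometrization of Kottwitz--Shelstad transfer and Vogan's conjecture on local Arthur packets}, arXiv:2611.03342.

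\bibitem[CR]{CR} C.~Cunningham and M.~Ray, \emph{Proof of Vogan's conjecture on Arthur packets for $\GL_n$ over $p$-adic fields}, arXiv preprint, 2023.

\bibitem[GG]{GG} W.~T.~Gan and N.~Gurevich, \emph{Nontempered A-packets of $G_2$: liftings of $\widetilde{\SL}_2$}, Amer. J. Math. 128 (2006).

\bibitem[GGJ]{GGJ} W.~T.~Gan, N.~Gurevich and D.~Jiang, \emph{Cubic unipotent Arthur parameters and multiplicities of square integrable automorphic forms}, Invent. Math. 149 (2002).

\bibitem[GS1]{GS1} W.~T.~Gan and G.~Savin, \emph{Howe duality and dichotomy for exceptional theta correspondences}, Invent. Math. 232 (2023).

\bibitem[GS2]{GS2} W.~T.~Gan and G.~Savin, \emph{The local Langlands conjecture for $G_2$}, Forum Math. Pi 11 (2023).

\bibitem[HMS]{HMS} J.-S.~Huang, K.~Magaard and G.~Savin, \emph{Unipotent representations of $G_2$ arising from the minimal representation of $D_4^E$}, J. Reine Angew. Math. 500 (1998).

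\bibitem[LS]{LS} R.~Langlands and D.~Shelstad, \emph{On the definition of transfer factors}, Math. Ann. 278 (1987), 219--271.

\bibitem[Mui]{Mui} G.~Mui\'c, \emph{The unitary dual of $p$-adic $G_2$}, Duke Math. J. 90 (1997), 465--493.

\bibitem[Sha1]{Sha1} F.~Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990), 273--330.

\bibitem[Sha2]{Sha2} F.~Shahidi, \emph{Langlands' conjecture on Plancherel measures for $p$-adic groups}, in: Harmonic analysis on reductive groups, Progr. Math. 101, Birkh\"auser, 1991, 277--295.

\bibitem[Tak]{Tak} Y.~Takanashi, \emph{Arthur packets for $\rG_2$ over $p$-adic fields}, arXiv:2611.06742.

\bibitem[Vog]{Vog} D.~Vogan, \emph{The local Langlands conjecture}, in: Representation theory of groups and algebras, Contemp. Math. 145, Amer. Math. Soc., 1993, 305--379.

\end{thebibliography}

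\end{document}
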